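\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,times,geometry}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Risk}{\mathcal R}
\newcommand{\Exc}{\mathcal E}
\newcommand{\vt}{\vartheta}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Estimating the filtering and smoothing distributions of a nonparametric hidden Markov model is equivalent to supervised learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the filtering and marginal smoothing distributions of a finite state space hidden Markov model (HMM) can be estimated from one trajectory, for an arbitrary family of emission distributions. The problem is equivalent to regression from independent observations carrying noisy labels. Every supervised learning rule can be converted into an estimator which sees no label and which, at every parameter and uniformly in time, inherits the rate of the rule. A conversion in the opposite direction also exists, so that the two minimax rates agree for every uniformly identifiable model. The transition matrix is assumed positive and invertible. The emission distributions need only be distinct: no density, smoothness or entropy condition is imposed. We deduce a universally consistent estimator, the exact minimax rate for smooth likelihood ratios, and rates which escape the curse of dimensionality. If a finite partition separates the emission distributions, a conversion is available at the price of one spectral decomposition. In general no polynomial time conversion exists, unless parities can be learned efficiently with noise.
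\end{abstract}

\section{Introduction}
\subsection{Context and motivations}
A finite state space hidden Markov model (HMM) consists of a Markov chain $(X_t)$ on $\X=\{1,\dots,K\}$ and of observations $(Y_t)$ which, given the chain, are independent with laws $F_{X_t}$. One usually fits such a model in order to learn about the states, through the filtering distributions $\P(X_k=\cdot\,|Y_{1:k})$ and the marginal smoothing distributions $\P(X_k=\cdot\,|Y_{1:n})$. This makes sense without any parametric assumption, because the dependence between observations identifies the emission distributions $F_x$, see \cite{GCR,AHL}.

De Castro, Gassiat and Le Corff \cite{DGLC} turned identifiability into a guarantee on these posterior distributions. They bounded the plug-in error, uniformly in time, by the error made on the transition matrix and on the emission densities. With $p$ observations and $s$-smooth densities on a compact subset of $\R^D$, their spectral estimator gives the rate $(\log p/p)^{s/(2s+3D)}$ in total variation. Later work reached the minimax rate for the densities, up to logarithms for general $K$ \cite{DGL,Leh} and with explicit dependence on the parameters for $K=2$ \cite{AGN}. Density estimators were then applied to multiple testing \cite{ACG} and to clustering \cite{GKN}. Bayesian consistency is proved in \cite{Ver}. All these results go through the estimation of $K$ densities. The rates therefore require smoothness and deteriorate quickly with the dimension. We know of no matching lower bound for the posterior distributions.

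If the states were revealed during training, there would be no need to estimate densities. One would regress $X_t$ on $Y_t$ with whichever method suits the data. The natural question is thus how much is lost because the states are hidden. We answer it for all models at once.

\subsection{Contribution}
\begin{enumerate}[-]
\item First, we convert an arbitrary supervised rule, used as a black box, into an estimator of the posterior distributions with the same rate (Theorem~\ref{thm:main}). The rule is evaluated on labels corrupted with any fixed probability, or on exact labels if the classes overlap. The comparison holds parameter by parameter, so consistency, adaptivity and oracle inequalities are all inherited.

That a conditionally independent view acts as a noisy label goes back to Blum and Mitchell \cite{BM}, who start from a weak predictor. Steinhardt and Liang \cite{SL} estimate risks without labels, including in HMMs, and learn parametric models from a seed. Han, Jiang and Wu \cite{HJW} bound the risk of predicting the next observation by the redundancy of the class of emission distributions. Hopkins et al.\ \cite{HKLM} run a learner on all labellings of a sample to pass from realizable to agnostic learning. Searching through all labellings is too costly for our purpose. Instead we run the rule on labels simulated from the current estimate. The statistical cost of the resulting search is proportional to the current error, and the error contracts.

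\item Second, we prove the converse (Theorem~\ref{thm:converse}), by simulating the HMM exactly from noisily labelled data. The two minimax risks are therefore of the same order for every model (Corollary~\ref{cor:minimax}). An example shows that noisy labels, and not exact ones, are the right benchmark. Universal consistency, the exact minimax rate for H\"older likelihood ratios and high-dimensional rates follow in a few lines (Corollary~\ref{cor:examples}).

\item Third, we examine the computational cost. Given a partition which separates the emission distributions, the spectral method of \cite{DGLC} manufactures a labelled sample, and a single call to the rule suffices (Theorem~\ref{thm:spectral}). Without such information, polynomial time is impossible under a standard hardness assumption (Proposition~\ref{prop:lpn}).
\end{enumerate}
As in \cite{DGLC}, $K$ is known and the transition matrix is positive. We do not optimize the constants.

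\subsection{Outline of the paper}
Section~\ref{sec:main} states the equivalence and its consequences. Section~\ref{sec:method} constructs the estimator and bounds its risk. Section~\ref{sec:comp} deals with computation. The remaining proofs are in the appendices.

\section{Main results}\label{sec:main}
\subsection{Notations and setting}
Let $K\ge2$ and let the observations take values in any measurable space $\Y$. The parameter is $\theta=(Q,F_1,\dots,F_K)$, where $Q$ is the transition matrix.
\begin{itemize}
\item[{\bf [H1]}] The entries of $Q$ are positive and $X_1$ has the stationary distribution $\pi$.
\item[{\bf [H2]}] $Q$ is invertible.
\item[{\bf [H3]}] $F_1,\dots,F_K$ are distinct.
\end{itemize}
Assumptions [H2] and [H3] are the identifiability conditions of \cite{AHL}, where it is shown that neither can simply be dropped. Let $\Delta$ be the set of probability vectors on $\X$, and put
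\[
\mu=\sum_x\pi_xF_x,\qquad f_x=\frac{\mathrm dF_x}{\mathrm d\mu},\qquad \eta_x(y)=\pi_xf_x(y)=\P(X_1=x\,|\,Y_1=y).
\]
We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the norm of $\mathrm L^2(\mu^{\otimes j})$, also for vector valued functions. A superscript $\tau$ denotes relabelling of the states by a permutation $\tau$.

Fix an integer $\ell\ge1$. Let $a_x$ and $b_x$ be the densities, with respect to $\mu^{\otimes\ell}$, of the $\ell$ observations preceding and of the $\ell$ observations following a time at which the state is $x$. Identifiability is measured by
\[
\sigma_\ell(\theta)=\min\Big\{\min_{|u|=1}\Big\|\sum_xu_xa_x\Big\|,\ \min_{|u|=1}\Big\|\sum_xu_xb_x\Big\|,\ \min_{x\ne x'}\|f_x-f_{x'}\|\Big\}.
\]

\paragraph{The supervised problem.} Fix $\kappa\in[0,1)$. Let $Z$ be equal to $X_1$ with probability $1-\kappa$, and uniform on $\X$ otherwise. Denote by $P^\kappa_\theta$ the law of $(Z,Y_1)$. Given $Y_1$, the label $Z$ has law $\eta^\kappa(Y_1)$, where $\eta^\kappa=(1-\kappa)\eta+\kappa/K$. A \emph{supervised rule} is a sequence $A=(A_m)$ of jointly measurable maps which associate a function $\Y\to\Delta$ with $m$ labelled points. Its risk is
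\[
R_m(A,\theta)=\E\,\big\|A_m\big((Z_i,Y_i)_{i\le m}\big)-\eta\big\|^2,\qquad (Z_i,Y_i)\ \text{i.i.d.\ with law }P_\theta^\kappa .
\]
Averaging out an internal randomization can only lower this risk, so rules are taken deterministic.

\paragraph{The hidden Markov problem.} Let $\phi_{k|n}(y_{1:n})\in\Delta$ be the law of $X_k$ given $Y_{1:n}=y_{1:n}$. The case $k=n$ is the filter. Following \cite{DGLC}, an estimator $\widehat\phi=(\widehat\phi_{k|n})$ of these maps is trained on $Y_{1:p}$ and applied to the subsequent observations. Let $\mathcal T$ be the $\sigma$-field generated by $Y_{1:p}$ and by the randomization of the estimator, and put
\[
e^\tau_{k,n}=\E\big[\,|\phi_{k|n}-\widehat\phi^{\,\tau}_{k|n}|^2(Y_{p+1:p+n})\,\big|\,\mathcal T\big].
\]
The time uniform risk and the risk at a given $(k,n)$ are
\[
\Risk_p(\widehat\phi,\theta)=\E\Big[\min_\tau\sup_{1\le k\le n<\infty}e^\tau_{k,n}\Big],\qquad \Risk^{k,n}_p(\widehat\phi,\theta)=\E\big[\min_\tau e^\tau_{k,n}\big].
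\]
After relabelling, $(K\Risk_p)^{1/2}$ bounds the expected total variation error at every time. It also bounds the excess probability of misclassifying a state.

\paragraph{Conventions.} Put
\[
\delta(\theta)=\min\Big\{\min_{x,x'}Q(x,x'),\ \sigma_\ell(\theta),\ \operatorname*{ess\,inf}_{y}\min_x\eta_x^\kappa(y)\Big\}\le\frac1K .
\]
The third term is at least $\kappa/K$. It is a restriction only for exact labels, $\kappa=0$, when it requires the classes to overlap. When a number $\delta\le 1/K$ has been specified, $C$ denotes a quantity bounded by $\delta^{-c\ell}$ for an absolute constant $c$, and $O(\varepsilon)$ a term of norm at most $C\varepsilon$. For a nonnegative sequence $(u_m)$, define
\[
\overline u_p=\frac1p\Big(1+\max_{m\le p}mu_m\Big).
\]
Then $\overline u_p=u_p+1/p$ whenever $mu_m$ is nondecreasing, as it is for the usual parametric and nonparametric rates. Also, $\overline u_p\to0$ whenever $u_m\to0$.

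\subsection{Preliminary results}
The first lemma is due to \cite{AHL} for Euclidean observations. A short proof for general $\Y$ is in Appendix~\ref{app:inverse}.

\begin{lemma}\label{lem:sigma}
Under {\rm[H1]--[H3]}, $\sigma_{K-1}(\theta)>0$. If the $F_x$ are moreover linearly independent, then $\sigma_1(\theta)>0$.
\end{lemma}

The posterior distributions depend on $\theta$ only through $(Q,\eta)$. We therefore call \emph{candidate} a pair $\vt=(Q',g)$ made of a positive transition matrix and a measurable map $g:\Y\to\Delta$. Let $\pi'$ be the stationary distribution of $Q'$ and let $f'_x=g_x/\pi'_x$. The forward-backward algorithm with inputs $(\pi',Q',f')$ defines maps $\phi^\vt_{k|n}$. The true candidate is $\vt_\star=(Q,\eta)$, and we put
\[
d^2(\vt)=\min_\tau\big\{|Q-Q'^{\,\tau}|^2+\|\eta-g^\tau\|^2\big\}\le 2K+2 .
\]
The next result is a version of Propositions 2.1 and 2.2 of \cite{DGLC}, with $\mu$ as dominating measure. It is proved in Appendix~\ref{app:smooth}.

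\begin{proposition}\label{prop:smooth}
Assume {\rm[H1]} and $\min Q\ge\delta$. For every candidate, all $k\le n$ and all $y_{1:n}$,
\[
|\phi_{k|n}-\phi^\vt_{k|n}|(y_{1:n})\le C\Big(|Q-Q'|+\sum_{t=1}^n(1-\delta/2)^{|t-k|}\,|\eta(y_t)-g(y_t)|\Big).
\]
Consequently, $\Risk_p(\phi^{\widehat\vt},\theta)\le C\,\E\, d^2(\widehat\vt)$ for every $\mathcal T$-measurable candidate $\widehat\vt$.
\end{proposition}

\subsection{Equivalence with supervised learning}

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $A$ be any supervised rule, and let $\widehat\vt$ be the output of Algorithm~2, which depends only on $K,\ell,\kappa,A$ and $Y_{1:p}$. For every $p\ge1$ and every $\theta$ satisfying {\rm[H1]} and $\delta(\theta)>0$,
\[
\E\, d^2(\widehat\vt)+\Risk_p(\phi^{\widehat\vt},\theta)\ \le\ \delta(\theta)^{-c\ell}\ \overline{R}_p(A,\theta).
\]
\end{theorem}

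With $\kappa>0$ and $\ell=K-1$, the theorem covers every parameter satisfying [H1]--[H3]. For linearly independent emission distributions one can take $\ell=1$, and the constant is then polynomial in $1/\delta(\theta)$. In no case does the constant depend on $\Y$ or on $A$.

\begin{theorem}\label{thm:converse}
Let $0<\delta\le1/K$, $0\le\kappa\le\delta^3/12$, $k\le n\le p$ and $m\ge6p/\delta$. For every estimator $\widehat\phi$ trained on $p$ observations, there is a supervised rule such that, for every $\theta$ satisfying {\rm[H1]} and $\min Q\ge\delta$,
\[
R_m(A,\theta)\le C\Big(\Risk_p^{k,n}(\widehat\phi,\theta)+\frac{\log(ep)}p\Big).
\]
If $Q$ is known to the rule and $k=n=1$, the logarithm can be removed.
\end{theorem}

The proof is in Appendix~\ref{app:converse}. For a set $\Theta$ of parameters, define the minimax risks
\[
\mathsf H_p=\inf_{\widehat\phi}\sup_{\theta\in\Theta}\Risk_p(\widehat\phi,\theta),\qquad \mathsf S_m=\inf_A\sup_{\theta\in\Theta}R_m(A,\theta).
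\]

\begin{corollary}\label{cor:minimax}
Let $\Theta$ be any set of parameters satisfying {\rm[H1]}, $\min Q\ge\delta$ and $\sigma_\ell(\theta)\ge\delta$, and let $\kappa=\delta^3/12$. Then, for all $p$,
\[
C^{-1}\,\overline{\mathsf H}_p\le\overline{\mathsf S}_p\le C\Big(\overline{\mathsf H}_p+\frac{\log (ep)}p\Big).
\]
If all the elements of $\Theta$ have the same transition matrix, then $C^{-1}\overline{\mathsf H}_p\le\overline{\mathsf S}_p\le C\,\overline{\mathsf H}_p$. If $\min_x\eta_x\ge\delta$ throughout $\Theta$, both statements also hold with exact labels, $\kappa=0$.
\end{corollary}

\begin{proof}
In all cases $\delta(\theta)\ge\delta^8$ on $\Theta$. Apply Theorem~\ref{thm:main} to a rule whose maximal risk is at most $\mathsf S_m+1/m$ for each $m$. This gives $\mathsf H_p\le C\overline{\mathsf S}_p$, and the first inequality follows since $p\overline{\mathsf S}_p$ is nondecreasing. For $6/\delta\le m\le p$, Theorem~\ref{thm:converse} with $k=n=1$ and training size $p'=\lfloor\delta m/6\rfloor$ gives $m\mathsf S_m\le C(p'\mathsf H_{p'}+\log(ep))$. The logarithm is replaced by $1$ if $Q$ is fixed. For smaller $m$, $m\mathsf S_m\le C$.
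\end{proof}

\begin{remark}\rm
Without overlap, exact labels can be strictly more valuable. Let $K=2$, let the chain change state with probability $1/4$, and let $\Y=\{\pm1,\pm2,\dots\}$ and $\mu(\pm j)\propto j^{-2}$. Put $\eta_1(j)=\eta_2(-j)=\omega_j/(4j)$, with unknown $\omega_j\in\{0,1\}$. With exact labels, declare $\omega_j=1$ when a minority label has been seen at $\pm j$. The risk is at most of order $\sum_jj^{-4}e^{-cmj^{-3}}\lesssim1/m$. With $\kappa>0$, changing $\omega_j$ changes the law of the sample by a Kullback--Leibler divergence of order $mj^{-4}$. Assouad's lemma \cite{Tsy} then gives $\mathsf S_m\gtrsim\sum_{j\ge m^{1/4}}j^{-4}\gtrsim m^{-3/4}$, and $\mathsf H_p\gtrsim p^{-3/4}$ by Theorem~\ref{thm:converse}.
\end{remark}

\subsection{Rates for the posterior distributions}
We use two facts on regression with bounded responses. Both hold for every distribution of the covariates.
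\begin{enumerate}[(a)]
\item Given a linear space of functions of dimension $\mathsf v$, there is a rule whose risk is at most the squared distance from the regression function to the space, plus a constant times $\mathsf v/m$ \cite{FW}.
\item Given a class of VC-subgraph dimension $\mathsf v$, with the usual measurability, truncated least squares has risk at most twice the squared distance to the class, plus a constant times $\mathsf v\log(em)/m$ \cite[Theorem~11.5]{GKKW}.
\end{enumerate}

\begin{corollary}\label{cor:examples}
\begin{enumerate}[(i)]
\item If the $\sigma$-field of $\Y$ is countably generated, there is an estimator, depending only on $K$, such that $\Risk_p(\widehat\phi,\theta)\to0$ for every $\theta$ satisfying {\rm[H1]--[H3]}.
\item Let $\Y=[0,1]^D$. Let $\Theta$ consist of the parameters satisfying {\rm[H1]}, $\min Q\ge\delta$ and $\sigma_\ell(\theta)\ge\delta$, for which each $\eta_x$ has $s$-H\"older norm at most $L$. The measure $\mu$ is arbitrary. One estimator, which does not depend on $(\delta,s,L)$, satisfies
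\[
\sup_{\theta\in\Theta}\Risk_p(\widehat\phi,\theta)\lesssim p^{-2s/(2s+D)} .
\]
Suppose that $\Theta$ contains a parameter for which $\mu$ is Lebesgue measure, $\eta$ is bounded away from zero, $\sigma_\ell>\delta$ and the H\"older norms are less than $L$. Then, for $p$ large and all $k\le n\le p$,
\[
\inf_{\widehat\phi}\sup_{\theta\in\Theta}\Risk^{k,n}_p(\widehat\phi,\theta)\gtrsim p^{-2s/(2s+D)}.
\]
The implied constants depend on $\Theta$ only.
\item For every class $\mathcal G$ of VC-subgraph dimension $\mathsf v$, there is an estimator such that, whenever {\rm[H1]} holds, $\min Q\ge\delta$ and $\sigma_\ell(\theta)\ge\delta$,
\[
\Risk_p(\widehat\phi,\theta)\le C\Big(\sum_x\inf_{h\in\mathcal G}\|h-\eta_x\|^2+\frac{\mathsf v\log(ep)}p\Big).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For the upper bounds, apply Theorem~\ref{thm:main} with $\kappa=1/2$. The rule regresses $2\cdot\one_{Z=x}-1/K$ on $Y$ for each $x$, and projects the result onto $\Delta$.

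For (i), take $\ell=K-1$. Use (a) with functions that are constant on the cells of increasing finite partitions, which generate the $\sigma$-field and have $o(m)$ cells. Martingale convergence gives $R_m\to0$. Statement (iii) follows from (b).

For (ii), use (a) with piecewise polynomials on a dyadic grid. Degree $\lceil s\rceil-1$ and mesh $h$ give $R_m\lesssim h^{2s}+h^{-D}/m$. Choose the degree and $\log_2(1/h)$ among the integers up to $\log_2m$ by hold-out, which by \eqref{eq:holdout} below costs a term of order $\log\log m/m$.

For the lower bound, start from the given parameter. On each cell of a grid of mesh $h\asymp m^{-1/(2s+D)}$, either do nothing, or add to $\eta_1$ and subtract from $\eta_2$ a smooth bump with zero integral and height a small multiple of $h^s$. This preserves $\mu$, $\pi$ and membership in $\Theta$. Changing one cell changes the law of $m$ exactly labelled points by a bounded Kullback--Leibler divergence. Assouad's lemma gives $\mathsf S_m\gtrsim m^{-2s/(2s+D)}$ for $\kappa=0$, and Theorem~\ref{thm:converse} concludes.
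\end{proof}

Statement (ii) applies in particular to $s$-H\"older emission densities whose mixture is bounded away from zero. It then gives the rate $p^{-s/(2s+D)}$ in total variation, even if the densities are linearly dependent. It applies equally to emission distributions with no density at all. To illustrate (iii), let $K=2$ and suppose that $\log(f_1/f_2)$ is an affine function of $j$ unknown coordinates among $D$. Then $\Risk_p\le Cj\log(eD)\log(ep)/p$, whatever the law of the coordinates.

\section{Nonparametric estimation from simulated labels}\label{sec:method}
\subsection{Description of the method}
We need a way to score a candidate without labels and without knowing $\mu$. Let $r=2\ell+1$ and
\[
T_\vt(y_{1:r})=\sum_{x_{1:r}}\pi'_{x_1}\prod_{t=2}^rQ'(x_{t-1},x_t)\prod_{t=1}^rf'_{x_t}(y_t).
\]
Then $T=T_{\vt_\star}$ is the density of $Y_{1:r}$ with respect to $\mu^{\otimes r}$. For $w,\tilde w\in\Y^r$, define
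\[
L_\vt(w,\tilde w)=T_\vt(\tilde w)^2-2T_\vt(w)+\big\langle f'(\tilde w_1)-\one,\,f'(\tilde w_2)-\one\big\rangle .
\]
This contrast is invariant under relabelling. If $W$ has the law of $Y_{1:r}$ and $\widetilde W$ has law $\mu^{\otimes r}$, then
\begin{equation}\label{eq:excess}
\Exc(\vt):=\E\big[(L_\vt-L_{\vt_\star})(W,\widetilde W)\big]=\|T_\vt-T\|^2+|\mu(f')-\one|^2 .
\end{equation}
The first two terms of $L_\vt$ form the least squares contrast for density ratios \cite{KHS}. Comparing true windows with scrambled ones is the idea of \cite{HM}. The last term enforces normalization.

A \emph{test sample of size $N$} is formed from $2rN$ consecutive observations as follows. A first segment of length $rN$ is cut into windows $W_1,\dots,W_N$. It is followed by $r$ segments of length $N$, whose $i$-th entries form $\widetilde W_i$. We write $\mathbb L(\vt)=\sum_{i\le N}L_\vt(W_i,\widetilde W_i)$.

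For $\delta\le1/K$, let $\lambda(\delta)=\delta^{c_1\ell}$ and $\Lambda(\delta)=\lceil\delta^{-c_2\ell}\rceil$. The integers $c_1$ and $c_2$ are large absolute constants, fixed in Lemma~\ref{lem:mgf} and Proposition~\ref{prop:round}.

\medskip
\noindent{\bf Algorithm 1: one round.}
The inputs are $\delta$, an integer $m$, a candidate $\vt_0=(Q_0,g_0)$ and $(2r+1)N$ new observations, where $N=\Lambda(\delta)m$.
\begin{enumerate}[{\bf [Step 1]}]
\item Call the first $N$ observations the pool, $Y^\circ_{1:N}$. Form a test sample of size $N$ with the others.
\item Let $\Pi$ be the law, given the pool, of the seed $\omega=(\tau,I,Z,G)$ generated as follows.
\begin{enumerate}[-]
\item $\tau$ is a uniform permutation of $\X$.
\item $I=(I_1,\dots,I_m)$ is a uniform tuple of distinct indices in $\{1,\dots,N\}$.
\item The labels $Z_i$ are independent with laws $q^\tau(Y^\circ_{I_i})$. Here $q^\tau(y)$ is the projection of $(1-\kappa)g_0^\tau(y)+\kappa/K$ onto $\{q\in\Delta:\min_xq_x\ge\delta\}$.
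\item $G$ is a Gaussian matrix with mean $Q_0^\tau$ and independent entries of variance $1/m$.
\end{enumerate}
\item Let $\vt(\omega)=(Q',g)$, where $Q'$ is the projection of $G$ onto the transition matrices with entries at least $\delta$, and $g=A_m\big((Z_i,Y^\circ_{I_i})_{i\le m}\big)$.
\item Draw $\widehat\omega$ from $\widehat\Pi(\mathrm d\omega)\propto\exp\{-\lambda(\delta)\mathbb L(\vt(\omega))\}\,\Pi(\mathrm d\omega)$. Return $\vt(\widehat\omega)$.
\end{enumerate}

\noindent{\bf Algorithm 2: the estimator.}
Let $j$ range over the integers with $K\le2^j\le2Kp$. Put $\delta_j=2^{-j}$ and $\lambda_j=\lambda(\delta_j)$.
\begin{enumerate}[{\bf [Step 1]}]
\item For each $j$, start from the candidate all of whose entries equal $1/K$. Apply Algorithm~1 with $\delta=\delta_j$ and $m=1,2,4,\dots$ on successive parts of the first half of $Y_{1:p}$, for as long as enough observations remain. Call the result $\vt_j$.
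\item Form a test sample of size $\lfloor p/(4r)\rfloor$ from the second half. Return $\widehat\vt=\vt_{\hat\jmath}$, where $\hat\jmath$ minimizes $\mathbb L(\vt_j)+\lambda_j^{-2}$.
\end{enumerate}

\subsection{Risk of the estimator}
In this subsection [H1] holds and $0<\delta\le\delta(\theta)$. We use the following \emph{decoupling} repeatedly. Given the past, the state at the start of a segment takes the value $x$ with probability at most $1\le\pi_x/\delta$. The joint conditional law of $J$ consecutive segments is therefore at most $\delta^{-J}$ times that of $J$ independent stationary trajectories. For $J\le r+2$, the expectation of a nonnegative variable may thus be computed as if the segments were independent and stationary, at the price of a factor $C$.

Three lemmas are needed. The first is proved in Appendix~\ref{app:inverse} and the other two in Appendix~\ref{app:conc}.

\begin{lemma}\label{lem:contrast}
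Every candidate satisfies $d^2(\vt)\le C\Exc(\vt)$. If $\min Q'\ge\delta$, then moreover $|L_\vt|\le C$ and
\[
\Exc(\vt)+\E\big[(L_\vt-L_{\vt_\star})^2(W,\widetilde W)\big]\le Cd^2(\vt).
\]
\end{lemma}

Inverse inequalities of this kind appear in \cite{DGL,Leh} for emission densities, and in \cite{PLRH} for Gaussian models. The present one requires neither linear independence nor normalized candidates.

\begin{lemma}\label{lem:mgf}
Consider a test sample of size $N$ whose segments are independent and stationary, and let $S(\vt)=\mathbb L(\vt)-\mathbb L(\vt_\star)$. If $c_1$ is large enough, every fixed candidate with $\min Q'\ge\delta$ satisfies
\[
\E\exp\big\{\lambda(\delta)\big(N\Exc(\vt)/2-S(\vt)\big)\big\}\le e .
\]
\end{lemma}

The guarantee on $A$ concerns independent data only. The last lemma shows that the pool contains an exactly independent sample, which can be selected at a bounded entropy cost.

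\begin{lemma}\label{lem:select}
Consider $N$ items with types in a finite set, and let $\nu$ be the vector of frequencies of the types. Let $w$ be a probability vector with entries at least $\gamma$. Assume that $|\nu-w|\le\gamma/2$ and $m\le\gamma N/4$. Draw $\xi_1,\dots,\xi_m$ independently from $w$, and choose $I_i$ uniformly among the unused items of type $\xi_i$. The Kullback--Leibler divergence of the law of $I$ from the uniform law on tuples of distinct items is at most $16m\gamma^{-1}(|\nu-w|^2+1/N)$.
\end{lemma}

The next proposition is the main step.

\begin{proposition}\label{prop:round}
Let $\vt_0$ be determined before the observations used in Algorithm~1, and let $\vt_1$ be the output. If $c_2$ is large enough, then
\[
\E\big[d^2(\vt_1)\,\big|\,\mathrm{past}\big]\le\frac14\,d^2(\vt_0)+C\Big(R_m(A,\theta)+\frac1m\Big).
\]
\end{proposition}

\begin{proof}
Condition on the past, decouple the $r+2$ segments, and write $\lambda=\lambda(\delta)$. Assume that $\Lambda(\delta)\ge4/\delta$. Until the last step, the constants do not depend on $c_2$.

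\emph{A bound for the Gibbs measure.} We use the PAC-Bayesian argument, see \cite{Cat}. Condition on the pool and on its hidden states $X^\circ_{1:N}$. Let $\rho$ be any law on the seeds which depends on these variables but not on the test sample. The variational formula for the entropy gives
\[
\lambda\int\big(N\Exc/2-S\big)\,\mathrm d\widehat\Pi\le\KL(\widehat\Pi\|\Pi)+\log\int e^{\lambda(N\Exc/2-S)}\,\mathrm d\Pi .
\]
By Lemma~\ref{lem:mgf} and Jensen's inequality, the last term has expectation at most $1$. Furthermore, $\widehat\Pi$ minimizes $\rho\mapsto\lambda\int S\,\mathrm d\rho+\KL(\rho\|\Pi)$, and $\E\int S\,\mathrm d\rho=N\int\Exc\,\mathrm d\rho$. Combining these facts with Lemma~\ref{lem:contrast},
\begin{equation}\label{eq:pac}
\E\big[d^2(\vt_1)\,\big|\,X^\circ,Y^\circ\big]\le C\Big(\int d^2(\vt(\omega))\,\rho(\mathrm d\omega)+\frac{\KL(\rho\|\Pi)+1}N\Big).
\end{equation}

\emph{Choice of $\rho$.} Let $\nu$ be the empirical distribution of $X^\circ_{1:N}$. Since $|Q^t(x,x')-\pi_{x'}|\le(1-\delta)^t$, we have $\E|\nu-\pi|^2\le C/N$. The event $\Omega=\{|\nu-\pi|\le\delta/2\}$ thus fails with probability at most $C/N$, and its complement contributes at most $C/N$ to the risk. On $\Omega$, define $\rho$ as follows.
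\begin{enumerate}[-]
\item $\tau$ is a fixed permutation which attains the minimum in $d(\vt_0)$.
\item $I$ is drawn as in Lemma~\ref{lem:select}, with types $X_t^\circ$, $w=\pi$ and $\gamma=\delta$.
\item The labels $Z_i$ are independent with laws $\eta^\kappa(Y^\circ_{I_i})$.
\item $G$ is Gaussian with mean $Q$ and independent entries of variance $1/m$.
\end{enumerate}
Given $X^\circ$, the selected states are i.i.d.\ with law $\pi$ and the selected indices are distinct. Hence the $Y^\circ_{I_i}$ are i.i.d.\ with law $\mu$, and the pairs $(Z_i,Y^\circ_{I_i})$ are i.i.d.\ with law $P^\kappa_\theta$. Since projection brings $G$ closer to $Q$,
\[
\E\Big[\one_\Omega\int d^2(\vt(\omega))\,\rho(\mathrm d\omega)\Big]\le R_m(A,\theta)+K^2/m .
\]

\emph{The entropy of $\rho$.} Because $\eta^\kappa\ge\delta$ almost everywhere, projection gives $|q^\tau-\eta^\kappa|\le|g_0^\tau-\eta|$. Bounding the Kullback--Leibler divergence by the $\chi^2$ divergence, we get $\KL(\eta^\kappa(y)\|q^\tau(y))\le|g_0^\tau(y)-\eta(y)|^2/\delta$. The chain rule, applied to $\tau$, $I$, $Z$ and $G$ in turn, yields
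\[
\E\big[\one_\Omega\KL(\rho\|\Pi)\big]\le\log K!+\frac{Cm}N+\frac m\delta\|g_0^\tau-\eta\|^2+\frac m2|Q_0^\tau-Q|^2\le C\big(1+m\,d^2(\vt_0)\big).
\]

Inserting the last two bounds in \eqref{eq:pac} and undoing the decoupling,
\[
\E\big[d^2(\vt_1)\,\big|\,\mathrm{past}\big]\le C\Big(R_m(A,\theta)+\frac1m\Big)+\frac{C}{\Lambda(\delta)}\,d^2(\vt_0).
\]
It remains to choose $c_2$ so that $\Lambda(\delta)\ge4C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $j_\star$ be the smallest $j$ with $\delta_j\le\delta(\theta)$, and take $\delta=\delta_{j_\star}\ge\delta(\theta)/2$. Since $\overline R_p\ge1/p$, there is nothing to prove if $p\le C$. We may thus assume that $j_\star$ is among the indices of Algorithm~2 and that at least one round is performed for it.

Let $u_i$ be the expectation of $d^2$ after the round with $m=2^i$, for $j=j_\star$. By Proposition~\ref{prop:round},
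\[
2^iu_i\le\tfrac12\,2^{i-1}u_{i-1}+C\big(1+2^iR_{2^i}(A,\theta)\big),\qquad u_{-1}\le C .
\]
Hence $2^iu_i\le Cp\overline R_p(A,\theta)$ for every round. The last round has $2^i\ge p/C$. Together with Lemma~\ref{lem:contrast}, this gives $\E\,\Exc(\vt_{j_\star})\le C\overline R_p(A,\theta)$.

Now condition on the $\vt_j$ and decouple the test sample of Step~2, whose size is $N\ge p/C$. Let $\zeta_j=N\Exc(\vt_j)/2-S(\vt_j)-\lambda_j^{-2}$. Lemma~\ref{lem:mgf} applies to $\vt_j$ with $\delta_{j\vee j_\star}$ in place of $\delta$. Using $t_+\le e^{\lambda t}/\lambda$,
\[
\sum_j\E(\zeta_j)_+\le\frac{e\,j_\star}{\lambda_{j_\star}}+\sum_{j\ge j_\star}\lambda_j^{-1}e^{1-1/\lambda_j}\le C .
\]
By the definition of $\hat\jmath$,
\[
N\Exc(\widehat\vt)/2\le S(\vt_{j_\star})+\lambda_{j_\star}^{-2}+\sum_j(\zeta_j)_+ .
\]
Taking expectations, $\E\,\Exc(\widehat\vt)\le C(\E\,\Exc(\vt_{j_\star})+1/p)$. The first inequality of Lemma~\ref{lem:contrast} holds for all candidates, so $\E\, d^2(\widehat\vt)\le C\overline R_p(A,\theta)$. Proposition~\ref{prop:smooth} concludes the proof.
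\end{proof}

\section{Computational aspects}\label{sec:comp}
Algorithm~1 samples from a measure on exponentially many labellings. We first describe a situation in which this can be avoided, and then show that it cannot be avoided in general.

\subsection{A spectral conversion}
Assume [H1] and [H2]. Let $B_1,\dots,B_M$ be a partition of $\Y$ such that the $K\times M$ matrix $\mathbf O=(F_x(B_j))$ has rank $K$. Such a partition exists whenever the $F_x$ are linearly independent. For a $K\times M$ matrix $P$ with pseudo-inverse $P^+$, put
\[
\beta(P)=P^++K^{-1}(\one_M-P^+\one_K)\one_K^\top .
\]
The rows of $\beta(P)$ sum to one. The matrix $\beta=\beta(Q\mathbf O)$ satisfies $Q\mathbf O\beta=\mathrm{Id}$. Fix $\kappa<1$ such that $(1-\kappa)\max_{j,z}|\beta(j,z)|<\kappa/K$.

\medskip
\noindent{\bf Algorithm 3: spectral labelling.}
\begin{enumerate}[{\bf [Step 1]}]
\item Apply the spectral method \cite{AHK,DGLC} to the cell indices of the first half of $Y_{1:p}$. Obtain $\widehat Q$ and $\widehat{\mathbf O}$, and put $\widehat\beta=\beta(\widehat Q\widehat{\mathbf O})$.
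\item Cut the second half into $\lfloor p/4\rfloor$ pairs of consecutive observations. Choose $m$ pairs uniformly without replacement.
\item For each chosen pair $(Y,Y')$ with $Y'\in B_j$, return $(Z,Y)$, where $Z$ is drawn from $(1-\kappa)\widehat\beta(j,\cdot)+\kappa/K$. If this is not a probability vector, draw $Z$ uniformly.
\end{enumerate}

\begin{theorem}\label{thm:spectral}
For every $\varepsilon>0$ there is $c>0$ such that the following holds for $p$ large and $m\le cp$. After a relabelling which depends on Step~1 only, the law of the output of Algorithm~3 is within total variation distance $\varepsilon$ of $(P_\theta^\kappa)^{\otimes m}$.
\end{theorem}

Thus, for a rule which treats the labels symmetrically, a guarantee in probability under any loss carries over, up to $\varepsilon$, with a single call to the rule. The posterior distributions are then controlled by Proposition~\ref{prop:smooth}.

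\begin{proof}
In this proof the constants depend on $\theta$, $\kappa$, $\varepsilon$ and the partition. We use Theorem~3.1 of \cite{DGLC} with the histogram basis. It states that, for $p$ large and with probability at least $1-\varepsilon/2$, the matrices $\widehat Q$ and $\widehat{\mathbf O}$ are within a constant times $p^{-1/2}$ of $Q$ and $\mathbf O$ after relabelling. The same then holds for $\widehat\beta$ and $\beta$. Condition on Step~1 and on this event.

The label distributions are bounded away from zero. Replacing $\widehat\beta$ by $\beta$ therefore changes the law of the output by a Kullback--Leibler divergence of order at most $m/p$. Next, give each pair the type $(X_t,X_{t+1})$ and let $w(x,x')=\pi_xQ(x,x')$. The frequencies of the types satisfy $\E|\nu-w|^2\lesssim1/p$. By Lemma~\ref{lem:select} and the inequalities of Chebyshev and Pinsker, replacing the uniform choice of the pairs by the choice of that lemma changes the law by a total variation distance of order at most $(m/p)^{1/2}$.

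After both replacements, the chosen pairs are independent copies of $(Y_1,Y_2)$, and
\[
\P(Z=z\,|\,X_1=x,Y_1)=(1-\kappa)(Q\mathbf O\beta)(x,z)+\kappa/K=(1-\kappa)\one_{x=z}+\kappa/K .
\]
The output then has law $(P_\theta^\kappa)^{\otimes m}$. It suffices to take $c$ small.
\end{proof}

\subsection{A computational barrier}
Learning parity with noise is the problem of finding $u\in\mathbb F_2^D$ from independent pairs $(v_t,\,v_t\cdot u+\epsilon_t)$, where $v_t$ is uniform and $\epsilon_t$ is an independent Bernoulli variable of mean $1/4$. It is widely conjectured to have no polynomial time solution. Mossel and Roch \cite{MR} embedded it in HMMs with singular transitions. The embedding below uses two states and an invertible matrix.

\begin{proposition}\label{prop:lpn}
Suppose that an estimator with oracle access to $A$ satisfies the bound of Theorem~\ref{thm:main} for some $c$, and can be trained and evaluated in time polynomial in $p$ and in the bit length of an observation. Then learning parity with noise has a randomized polynomial time solution.
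\end{proposition}

\begin{proof}
Let $\X=\mathbb F_2$ and $\Y=\mathbb F_2^{D+1}$, with $D\ge2$. Let the chain change state with probability $1/4$, and let $F_x$ be uniform on $\{y:y\cdot(u,1)=x\}$. With $\ell=1$ and $\kappa=1/D$, we have $\delta(\theta)=1/(2D)$.

Consider the following polynomial time rule. Cut one half of the sample into batches of size $2D$ and try to solve for $u$ in each batch by Gaussian elimination. Keep the solution which best fits the other half. A batch has no wrong label and has full rank with probability at least $1/8$. On the other half, the true parity is correct with probability at least $3/4$ and any other with probability $1/2$. By Hoeffding's inequality, $R_m\lesssim e^{-c'm/D}$ for an absolute $c'>0$. Hence $\overline R_p\lesssim D/p$.

Given an instance of the parity problem, draw $Y_0$ uniformly and put $Y_t=Y_{t-1}+(v_t,\,v_t\cdot u+\epsilon_t)$. Then $X_t=Y_t\cdot(u,1)$ satisfies $X_t=X_{t-1}+\epsilon_t$. The first $D$ coordinates of the $Y_t$ are i.i.d.\ uniform and independent of the chain. So $(Y_t)$ is the HMM above. Take for $p$ a large power of $D$. With probability at least $9/10$, rounding $\widehat\phi_{1|1}$ gives a function $h$ which agrees with $y\mapsto y\cdot(u,1)$, or with its complement, on nine tenths of $\Y$. The coordinate $u_i$ is then the majority value of $h(y)+h(y+\mathrm e_i)$ over random $y$, where $\mathrm e_i$ is the $i$-th basis vector.
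\end{proof}

\appendix
\section{Control of the smoothing error - Proof of Proposition~\ref{prop:smooth}}\label{app:smooth}
We have $(\pi'-\pi)(\mathrm{Id}-Q)=\pi'(Q'-Q)$, and $Q$ contracts the $\ell^1$ norm of row vectors with zero sum by the factor $1-\delta$. Therefore
\begin{equation}\label{eq:pi}
|\pi-\pi'|\le C|Q-Q'| .
\end{equation}
If $\min Q'<\delta/2$, then $|Q-Q'|>\delta/2$ and the claim is trivial. Otherwise, $|f-f'|\le C(|\eta-g|+|Q-Q'|)$ pointwise.

Interpolate linearly between $(\pi,Q,f)$ and $(\pi',Q',f')$, and call the result $(\pi^u,Q^u,f^u)$, for $0\le u\le1$. Let $\P_u$ be the law on paths proportional to $\pi^u_{x_1}\prod_tQ^u(x_{t-1},x_t)\prod_tf^u_{x_t}(y_t)$. It is well defined because $\sum_xf^u_x\ge1$. Under $\P_u$ the path is a Markov chain. As $Q^u\ge\delta/2$, each of its forward and backward kernels dominates $\delta/2$ times a probability vector. For every function $h$ it follows that
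\[
\big|\mathrm{Cov}_u(\one_{X_k=x},h(X_t))\big|\le(1-\delta/2)^{|t-k|}\,\E_u|h(X_t)| .
\]
The same bound holds for functions of $(X_{t-1},X_t)$, with the exponent reduced by one.

For $0<u<1$, the derivative of $\P_u(X_k=x)$ is the sum of the covariances of $\one_{X_k=x}$ with the logarithmic derivatives of the factors above. The factors $\pi^u$ and $Q^u$ contribute at most $C|Q-Q'|$ in total. The law of $X_t$ is proportional to $w_xf^u_x(y_t)$ for a probability vector $w$. Here $w_x$ is proportional to a predictive probability, which is at least $\delta/2$, times a backward function whose values are within a factor $2/\delta$ of each other. So $w_x\ge\delta^2/4$, and
\[
\E_u\left|\frac{(f'-f)_{X_t}(y_t)}{f^u_{X_t}(y_t)}\right|\le\frac{\sum_xw_x|f'_x-f_x|(y_t)}{\sum_xw_xf^u_x(y_t)}\le C|f'-f|(y_t).
\]
Summing over $t$ and integrating over $u$ gives the first claim. For the second, apply the first to the best relabelling of $\widehat\vt$ and use the Cauchy--Schwarz inequality. The law of $Y_{p+t}$ given $\mathcal T$ is at most $\mu/\delta$, which concludes the proof. \qed

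\section{Identifiability - Proofs of Lemmas~\ref{lem:sigma} and~\ref{lem:contrast}}\label{app:inverse}
\begin{proof}[Proof of Lemma~\ref{lem:sigma}]
For a measurable set $B$, let $\mathrm D_B=\mathrm{diag}(F_x(B))$. Let $E_j\subset\R^K$ be spanned by the vectors $Q\mathrm D_{B_1}\cdots Q\mathrm D_{B_j}\one$, with $E_0=\R\one$. The $b_x$ are linearly independent if and only if $E_\ell=\R^K$. Let $E_j'$ be the span of the vectors $\mathrm D_Bv$ with $v\in E_j$. Then $E_j\subset E'_j$ and $E_{j+1}=QE'_j$.

If $\dim E_{j+1}=\dim E_j$, then $E_j'=E_j$ by [H2]. In that case $E_j$ contains $\one$ and is stable under all the $\mathrm D_B$. By [H3] these matrices generate the algebra of diagonal matrices, so $E_j=\R^K$. The dimension therefore increases until it reaches $K$, and $E_{K-1}=\R^K$. If the $F_x$ are linearly independent, then already $E_1=\R^K$. The same argument applies to the $a_x$, since the reversed chain also has an invertible transition matrix.
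\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contrast}]
Suppose first that $\min Q'\ge\delta$, and relabel $\vt$ optimally. All the factors of $T_\vt$ are bounded by $1/\delta$, so $|L_\vt|\le C$. By \eqref{eq:pi},
\[
|L_\vt-L_{\vt_\star}|(w,\tilde w)\le C\Big(|Q-Q'|+\sum_{t\le r}\big(|g-\eta|(w_t)+|g-\eta|(\tilde w_t)\big)\Big).
\]
The same bound holds for $|T_\vt-T|(\tilde w)$ and for $|f'-f|(\tilde w_1)$. Each coordinate of $W$ and of $\widetilde W$ has law $\mu$, and $\mu(f)=\one$. With \eqref{eq:excess}, this proves the second statement.

Now let $\vt$ be arbitrary and let $\varepsilon^2=\Exc(\vt)$. Since $d^2\le2K+2$, we may assume that $\varepsilon\le1/C$ for as large a $C$ as needed. We use simultaneous diagonalization, as in \cite{MR,AHK}.

\emph{Normalization.} By \eqref{eq:excess}, $\mu(f'_x)=1+O(\varepsilon)$. The functions $f''_x=f'_x/\mu(f'_x)$ are probability densities and define, together with $Q'$, a genuine HMM. Let $T''$, $a'_x$ and $b'_x$ be the analogues of $T$, $a_x$ and $b_x$ for this HMM, still with respect to powers of $\mu$. Each term of $T''$ is $1+O(\varepsilon)$ times the corresponding term of $T_\vt$, and $\|T_\vt\|\le\|T\|+\varepsilon\le C$. Hence $\|T''-T\|\le C\varepsilon$. By the Markov property,
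\[
T=\sum_x\pi_x\,a_x\otimes f_x\otimes b_x,\qquad T''=\sum_z\pi'_z\,a'_z\otimes f''_z\otimes b'_z .
\]

\emph{The emission distributions.} Let $(a^*_x)$ and $(b^*_x)$ be the bases dual to $(a_x)$ and $(b_x)$ in their linear spans. They are bounded by $C$ in supremum norm, because $a_x,b_x\le\delta^{-\ell}$ and $\sigma_\ell(\theta)\ge\delta$. Define
\[
U(x,z)=\frac{\pi'_z}{\pi_x}\langle a^*_x,a'_z\rangle,\qquad V(x,z)=\langle b^*_x,b'_z\rangle .
\]
As $a'_z$ and $b'_z$ are probability densities, $|U|+|V|\le C$. For $\|h\|\le1$, let $\mathrm D(h)=\mathrm{diag}\langle f_x,h\rangle$ and $\mathrm D''(h)=\mathrm{diag}\langle f''_z,h\rangle$. Testing $T''-T$ against $a^*_x\otimes h\otimes b^*_{x'}$ gives
\begin{equation}\label{eq:diag}
U\mathrm D''(h)V^\top=\mathrm D(h)+O(\varepsilon).
\end{equation}
The choice $h=1$ gives $UV^\top=\mathrm{Id}+O(\varepsilon)$. Therefore $|U^{-1}|\le C$, $(V^\top)^{-1}=U+O(\varepsilon)$, and each row $x$ of $U$ has an entry $U(x,\tau(x))$ of modulus at least $1/C$. Multiplying \eqref{eq:diag} by $(V^\top)^{-1}$ yields $U\mathrm D''(h)=\mathrm D(h)U+O(\varepsilon)$. Taking the supremum over $h$ in each entry,
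\[
|U(x,z)|\;\|f''_z-f_x\|\le C\varepsilon\qquad\text{for all }x,z .
\]
In particular $\|f''_{\tau(x)}-f_x\|\le C\varepsilon\le\delta/3$. The $f_x$ are $\delta$-separated, so $\tau$ is a permutation. Relabel $\vt$ so that $\tau$ is the identity. Then $f''=f+O(\varepsilon)$, and the last display gives $U(x,z)=O(\varepsilon)$ for $z\ne x$.

\emph{The transition matrix.} Integrate $T''-T$ against $a^*_x\otimes1$ in the first $\ell+1$ variables. This gives $b=Ub'+O(\varepsilon)$, where $b$ and $b'$ are viewed as column vectors of functions. Hence $\|b'\|\le C$ and $b_x=U(x,x)b'_x+O(\varepsilon)$. Integrating once more, $U(x,x)=1+O(\varepsilon)$. So $b'=b+O(\varepsilon)$.

Let $\psi_z$ be the tensor product of $f_z$ with the function obtained from $b_z$ by integrating out its last variable. Define $\psi'_z$ likewise from $f''_z$ and $b'_z$. Then $b=Q\psi$, $b'=Q'\psi'$ and $\psi'=\psi+O(\varepsilon)$, so that $(Q-Q')\psi=O(\varepsilon)$. The $b_x$ are linearly independent, hence $Q$ is invertible. For every row vector $v$,
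\[
\|v\psi\|=\|vQ^{-1}b\|\ge\delta|vQ^{-1}|\ge\delta|v|/\sqrt K .
\]
It follows that $|Q-Q'|\le C\varepsilon$. Finally, $g_x=\pi'_x\,\mu(f'_x)f''_x=\eta_x+O(\varepsilon)$ by \eqref{eq:pi}.
\end{proof}

\section{Concentration and selection - Proofs of Lemmas~\ref{lem:mgf} and~\ref{lem:select}}\label{app:conc}
\begin{proof}[Proof of Lemma~\ref{lem:mgf}]
Extend the $r+1$ independent trajectories indefinitely. Let $h_i=(L_\vt-L_{\vt_\star})(W_i,\widetilde W_i)$ and $v=\E h_1^2$. By Lemma~\ref{lem:contrast}, $|h_i|\le C$ and $v\le C\Exc(\vt)$. Let $\mathcal F_i$ be generated by $(W_j,\widetilde W_j)_{j\le i}$ and the corresponding hidden states, with $\mathcal F_0$ trivial.

We have $|Q^t(x,x')/\pi_{x'}-1|\le(1-\delta)^t/\delta$. Applying this to each trajectory, the law of $(W_{i+t},\widetilde W_{i+t})$ given $\mathcal F_i$ has a density within $C(1-\delta)^t$ of $1$ with respect to its unconditional law. Consequently,
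\[
\E[h_{i+1}^2\,|\,\mathcal F_i]\le Cv,\qquad\text{and}\qquad u_i=\sum_{t\ge1}\big(\E[h_{i+t}\,|\,\mathcal F_i]-\Exc(\vt)\big)\quad\text{satisfies}\quad|u_i|\le C\sqrt v .
\]
Following Gordin \cite{Gor}, put $M_i=h_i-\Exc(\vt)+u_i-u_{i-1}$. These are martingale differences, with $|M_i|\le C$ and $\E[M_i^2\,|\,\mathcal F_{i-1}]\le Cv$. Moreover $u_0=0$, so $S(\vt)-N\Exc(\vt)=\sum_{i\le N}M_i-u_N$. For $0<\lambda\le1/C$, the inequality $e^t\le1+t+t^2$ on $[-1,1]$ gives
\[
\log\E\, e^{-\lambda(S(\vt)-N\Exc(\vt))}\le1+C\lambda^2N\Exc(\vt).
\]
Choose $c_1$ so that $C\lambda(\delta)\le1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
Each type has at least $\gamma N/2\ge m$ items, so the selection is well defined. Let $n_i$ be the vector of counts of $\xi_1,\dots,\xi_{i-1}$. The frequencies among the unused items are $\nu_i=(N\nu-n_i)/(N-i+1)$, and they are at least $\gamma/4$. Under both laws, $I_i$ is uniform among the unused items given its type. By the chain rule, the divergence equals $\sum_i\E\,\KL(w\|\nu_i)$, which is at most $4\gamma^{-1}\sum_i\E|\nu_i-w|^2$. Finally,
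\[
\E|\nu_i-w|^2=\frac{N^2|\nu-w|^2+\E|n_i-(i-1)w|^2}{(N-i+1)^2}\le4\Big(|\nu-w|^2+\frac1N\Big).\qedhere
\]
\end{proof}

\section{Simulation of the HMM - Proof of Theorem~\ref{thm:converse}}\label{app:converse}
Let $N=p+n\le2p$. We may assume that $p\ge C$.

\subsection*{First step: Exact simulation when $Q$ is known}
Under $P^\kappa_\theta$, the label $z$ has probability $\pi^\kappa_z=(1-\kappa)\pi_z+\kappa/K\ge\delta$. Given $Z=z$, the observation has law $\sum_x\Psi(z,x)F_x$, where
\[
\Psi(z,x)=(1-\kappa_z)\one_{x=z}+\kappa_z\pi_x,\qquad\kappa_z=\frac{\kappa}{K\pi_z^\kappa}\le\frac\kappa{2\delta}.
\]
The absolute row sums of $\Psi-\mathrm{Id}$ are at most $\kappa/\delta\le\delta^2/12$. The entries of $\Psi^{-1}-\mathrm{Id}$ are thus at most $\delta^2/6$ in modulus. With $\mathrm D_z=\mathrm{diag}(\Psi^{-1}(\cdot,z))$, define
\[
\mathsf w(z_{1:N})=\sum_{x_{1:N}}\P(X_{1:N}=x_{1:N})\prod_{t=1}^N\Psi^{-1}(x_t,z_t)=\pi\,\mathrm D_{z_1}Q\cdots\mathrm D_{z_N}Q\,\one .
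\]
These numbers sum to one. We claim that they are positive. Consider the cone of positive row vectors $v$ with $\min_xv_x\ge(\delta/2)\sum_xv_x$. It contains $\pi$. For $v$ in the cone, $(\delta^2/6)\sum_xv_x\le\delta v_z/3$. The entries of $v\mathrm D_zQ$ are therefore at least $2\delta v_z/3$, and their sum is at most $4v_z/3$. So the cone is preserved by each $\mathrm D_zQ$, which proves the claim.

Thus $\mathsf w$ is a probability distribution, and applying $\Psi$ to each of its coordinates returns the law of $X_{1:N}$. Among the first $\lceil2N/\delta\rceil$ labelled points, every label occurs at least $N$ times, except on an event of probability at most $2K/N$, by Chebyshev's inequality. This event depends on the labels only. Outside it, draw $z_{1:N}$ from $\mathsf w$ and let $Y_t$ be the first unused observation with label $z_t$. The sequence $Y_{1:N}$ then has exactly the law of the HMM.

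\subsection*{Second step: Unknown transition matrix}
Carry out the same simulation for every $Q'$ in a $p^{-2}$-net of the transition matrices with entries at least $\delta$, using the corresponding $\Psi'$ and $\mathsf w'$. Let $Q'$ be the point nearest to $Q$. The simulated sequence has emission distributions $F_x$. The law of its hidden path is that of the stationary chain with matrix $Q'$, transformed in each coordinate by $(\Psi')^{-1}\Psi=\mathrm{Id}+O(p^{-2})$. It is therefore within total variation distance $(1+Cp^{-2})^N-1+CNp^{-2}\le C/p$ of the true law. Since all losses are bounded, we may argue as if this simulation were exact, at an additive cost $C/p$.

\subsection*{Third step: From a posterior distribution to $\eta$}
Train $\widehat\phi$ on the simulated $Y_{1:p}$. Let $\psi(y)$ and $\widehat\psi(y)$ be the values of $\phi_{k|n}$ and $\widehat\phi_{k|n}$ at the simulated $Y_{p+1:p+n}$, with $Y_{p+k}$ replaced by $y$.

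As in Appendix~\ref{app:smooth}, the law of $X_{p+k}$ given all the other observations has entries at least $\delta^2$. The conditional law of $Y_{p+k}$ thus dominates $\delta^2\mu$, and
\[
\E\min_\tau\|\widehat\psi^{\,\tau}-\psi\|^2\le\delta^{-2}\,\Risk_p^{k,n}(\widehat\phi,\theta).
\]
For the same reason, $\psi_x(y)\propto w_xf_x(y)$ for a vector $w\in[\delta^2,1]^K$ which does not depend on $y$. For $q\in\Delta$, put $\Gamma_v(q)_x=v_xq_x/\sum_zv_zq_z$. Then $\eta=\Gamma_v(\psi)$ with $v=(\pi_x/w_x)_x\in[\delta,\delta^{-2}]^K$. On this range, $\Gamma_v(q)$ is $C$-Lipschitz in $(v,q)$.

Let $\mathcal G$ be the list of the functions $\Gamma_v(\widehat\psi^{\,\tau})$, where $Q'$ ranges over its net, $\tau$ over the permutations and $v$ over a $p^{-1}$-net. If some label was too rare in the first step, let $\mathcal G$ consist of one constant function. Then $\log\#\mathcal G\le C\log(ep)$ and
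\[
\E\min_{g\in\mathcal G}\|g-\eta\|^2\le C\big(\Risk_p^{k,n}(\widehat\phi,\theta)+1/p\big).
\]
If $Q$ is known and $k=n=1$, then $\psi=\eta$ and no net is needed, so $\#\mathcal G\le K!$.

\subsection*{Last step: Hold-out selection}
At least $p$ labelled points remain. Use $p$ of them to choose $\widehat g\in\mathcal G$ by least squares, with response vector $\big((\one_{Z=x}-\kappa/K)/(1-\kappa)\big)_x$. For $\kappa\le1/2$ this response is bounded, and its conditional mean is $\eta(Y)$. The difference $h$ between the losses of $g$ and $\eta$ satisfies $|h|\le C$ and $\E h^2\le C\E h=C\|g-\eta\|^2$. Hence $\E\exp\{(p\,\E h/2-\sum_ih_i)/C\}\le1$. Summing over $g\in\mathcal G$ and applying Jensen's inequality, we obtain, given $\mathcal G$,
\begin{equation}\label{eq:holdout}
\E\|\widehat g-\eta\|^2\le2\min_{g\in\mathcal G}\|g-\eta\|^2+\frac{C\log\#\mathcal G}p .
\end{equation}
Averaging $\widehat g$ over the internal randomization gives the required rule. \qed

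\end{document}
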